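\documentclass[]{amsart}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\matd}{{\rm M}_{d}(\mathbb{C})}
\newcommand{\el}[1]{{\rm E}(#1)}
\newcommand{\uel}[1]{\overline{{\rm E}(#1)}}
\newcommand{\icb}[1]{{\rm ICB}(#1)}
\newcommand{\ib}[1]{{\rm IB}(#1)}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Magajna's theorem]{A short proof of Magajna's theorem on
approximation by elementary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magajna proved that the separable C$^*$-algebras on which all ideal preserving
completely bounded maps are norm limits of elementary operators are exactly the finite
direct sums of homogeneous C$^*$-algebras of finite type. We give a short proof. A single
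interpolation lemma, derived from Kadison's transitivity theorem, both bounds the
dimensions of the irreducible representations and splits the algebra into homogeneous
summands.
\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

Let $A$ be a C$^*$-algebra and $M(A)$ its multiplier algebra. We write $\el{A}$ for the
space of {\em elementary operators}
\begin{equation}\label{elem}
\psi(x)=\sum_{k=1}^m a_kxb_k\quad(x\in A),\qquad\mbox{where }a_k,b_k\in M(A),
\end{equation}
and $\uel{A}$ for its closure in the operator norm. Ideals are understood to be closed
and two-sided. The bounded linear maps on $A$ which carry every ideal into itself form a
space $\ib{A}$, and the completely bounded ones among them a subspace $\icb{A}$, which
contains $\el{A}$. Our purpose is to give a simpler proof of the following result of
Magajna \cite[Theorem 1.1]{M}.

\begin{theorem}\label{main}
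Let $A$ be a separable C$^*$-algebra. Then $\icb{A}\subseteq\uel{A}$ if and only if $A$
is a finite direct sum of homogeneous C$^*$-algebras of finite type. For such algebras
$\ib{A}=\icb{A}=\el{A}$.
\end{theorem}

Here {\em $d$-homogeneous} means that every irreducible representation acts on a space of
dimension $d<\infty$. By the theorem of Fell \cite{Fe} and Tomiyama and Takesaki
\cite{TT}, such an algebra has the form $\Gamma_0(\cE)$, the algebra of continuous
sections vanishing at infinity of a locally trivial C$^*$-bundle $\cE$ with fibers
$\cE_t\cong\matd$. The base $\Delta$ is the spectrum of the algebra, a locally compact
Hausdorff space, and each ideal consists of the sections that vanish on some closed
subset of $\Delta$. The algebra is of {\em finite type} if $\Delta$ is a finite union of
open sets over each of which $\cE$ is trivial as a C$^*$-bundle.

Pointwise approximation of maps in $\ib{A}$ by elementary operators is possible in every
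C$^*$-algebra \cite{M1}. The related question of when $\el{A}$ is norm closed was studied
by Gogi\'c \cite{G1}, \cite{G2}, and the closure of the set of two-sided multiplications
by Gogi\'c and Timoney \cite{GT}. The only earlier proof of Theorem \ref{main} that we
know is the original one. Its difficult part is to show that $A$ is a finite direct sum
of homogeneous algebras, and this is done by three separate constructions of maps outside
$\uel{A}$. The first two exclude infinite and unbounded dimensions; they use lifting
theorems, a metric estimate for operators of bounded length, and the density of separated
points in the spectrum. The third deals with subhomogeneous algebras and rests on a
description of the multiplier algebra of a homogeneous ideal as a bundle over a
Stone--\v Cech compactification. We shall replace all of this by one construction.

The sufficiency of the condition is a partition of unity argument, as in \cite{M} (see
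also \cite[Section 4]{GT}). A map $\phi\in\ib{A}$ acts on each direct summand separately,
so we may assume that $A=\Gamma_0(\cE)$ is of finite type. The formula
$\phi_t(x(t))=\phi(x)(t)$ defines linear maps $\phi_t$ on the fibers, with
$\|\phi_t\|\leq\|\phi\|$. If $s$ is a bounded continuous section, so is
$\tilde\phi(s):t\mapsto\phi_t(s(t))$, because $s$ agrees locally with elements of $A$.
All such sections are multipliers of $A$. Let $(U_l)$ be a finite open cover of $\Delta$
with continuous matrix units $e^l_{ij}$ over $U_l$. Since $A$ is separable, $\Delta$ is
metrizable, so there is a partition of unity $(\theta_l)$ with
${\rm supp}\,\theta_l\subseteq U_l$. Put $s^l_{ij}=\theta_l^{1/3}e^l_{ij}$, extended by
zero. Every linear map $\Phi$ on $\matd$ satisfies
$\Phi(y)=\sum_{i,j,k}\Phi(e_{ki})e_{jk}ye_{ij}$, as $e_{jk}ye_{ij}=y_{ki}e_{jj}$.
Applying this in each fiber gives
$$\phi(x)=\sum_l\sum_{i,j,k}\tilde\phi(s^l_{ki})\,s^l_{jk}\,x\,s^l_{ij}\qquad(x\in A).$$
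Hence $\ib{A}\subseteq\el{A}$, and the three spaces coincide.

For the converse we look at maps through pure states. If $\pi$ is an irreducible
representation, $\xi$ a unit vector and $f=\inner{\pi(\cdot)\xi}{\xi}$, then for $\psi$
as in (\ref{elem})
\begin{equation}\label{test}
f(\psi(x))=\sum_{k=1}^m\inner{\pi(x)\pi(b_k)\xi}{\pi(a_k)^*\xi}.
\end{equation}
So $f\circ\psi$ only sees what $\pi(x)$ does to the $m$ vectors $\pi(b_k)\xi$. Maps
$\phi\in\icb{A}$ are far less constrained. In Section 2 we show that, for orthogonal pure
states $f_n$, the functionals $f_n\circ\phi$ can be made to follow, along a subsequence,
a prescribed weak$^*$ null sequence of functionals belonging to the same representations.
Two choices of this sequence, made in Section 3, show that $A$ is a finite direct sum of
homogeneous algebras. The idea of taking for $\phi$ a pointwise convergent series of
two-sided multiplications comes from \cite[Section 2]{M}.

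The finite type condition is independent of those sections, and we settle it here. As in
\cite{M}, the map to be approximated is the central trace. The second paragraph of the
proof is a direct substitute for the result of Phillips \cite[Proposition 2.9]{Ph} quoted
there, by which a matrix algebra bundle is of finite type if the underlying vector bundle
is.

\begin{proof}[Proof that homogeneous summands are of finite type]
Let $\icb{A}\subseteq\uel{A}$ and let $\Gamma_0(\cE)$ be a $d$-homogeneous direct summand
of $A$. Define $\tau(x)(t)=d^{-1}\tr(x(t))1$ on this summand, and $\tau=0$ on the
complementary one. This is a complete contraction which preserves ideals, so there is
$\psi$ as in (\ref{elem}) with $\|\tau-\psi\|<d^{-3}$. The multipliers $a_k,b_k$ define
continuous sections of $\cE$ (multiply them by a section equal to $1$ near a given
point). We claim that $b_1(t),\ldots,b_m(t)$ span $\cE_t\cong\matd$ for every $t$. If
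not, there is a matrix $y$ of norm $1$ with $\tr(yb_k(t))=0$ for all $k$. From
$\sum_{i,j}e_{ij}ze_{ji}=\tr(z)1$ and $\tr(e_{ij}y)=y_{ji}$ we get, for the maps induced
on the fiber,
$$\sum_{i,j}\psi_t(e_{ij}y)e_{ji}=\sum_ka_k(t)\tr(yb_k(t))=0,\qquad
\sum_{i,j}\tau_t(e_{ij}y)e_{ji}=\frac{y}{d}.$$
Thus $1/d\leq d^2\|\tau-\psi\|<1/d$, which is absurd.

Let $h_1,\ldots,h_{2m}$ be the real and imaginary parts of the sections $b_k$, and put
$h_\lambda=\sum_k\lambda_kh_k$ for $\lambda\in\br^{2m}$. By the claim, every self-adjoint
element of $\cE_t$ is of the form $h_\lambda(t)$. Let $U_{\lambda,\mu}$ be the open set
of those $t$ for which the $d^2$ elements
$$h_\lambda(t)^i\,h_\mu(t)\,h_\lambda(t)^j\qquad(0\leq i,j<d)$$
form a basis of $\cE_t$. For fixed $t$, their determinant with respect to a basis of
$\cE_t$ is a polynomial in $(\lambda,\mu)$ of degree at most $d^3$. It is nonzero, as one
sees by taking $h_\lambda(t)={\rm diag}(1,\ldots,d)$ and all entries of $h_\mu(t)$ equal
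to $1$. So it cannot vanish on the whole grid $\{0,1,\ldots,d^3\}^{4m}$, and the finitely
many sets $U_{\lambda,\mu}$ with $(\lambda,\mu)$ in this grid cover $\Delta$. For
$t\in U_{\lambda,\mu}$ let $p_1(t),p_2(t),\ldots$ be the spectral projections of
$h_\lambda(t)$, listed by increasing eigenvalue. The elements $p_i(t)h_\mu(t)p_j(t)$ span
$\cE_t$. Hence there are $d$ projections, they have rank one and depend continuously on
$t$, and none of these elements is zero. With
$v_i(t)=p_i(t)h_\mu(t)p_1(t)/\|p_i(t)h_\mu(t)p_1(t)\|$, the sections $v_iv_j^*$ are
continuous matrix units over $U_{\lambda,\mu}$, and they trivialize $\cE$ there.
\end{proof}

In the sequel irreducible representations of $A$, and their vector states, are extended
to $M(A)$ without change of notation. The spectrum of $A$ is denoted by $\hat A$. We use
three standard facts about it \cite[3.2.2, 3.3.2, 3.3.4]{Dix}: its open subsets
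correspond to the ideals of $A$, the functions $[\pi]\mapsto\|\pi(x)\|$ are lower
semicontinuous, and it has a countable base when $A$ is separable.

\section{Interpolation along orthogonal pure states}

Our tool is Kadison's transitivity theorem \cite[2.8.3]{Dix}, \cite[2.7.5]{Pe}, in the
following form.

\smallskip
(K) {\em Let $\pi_1,\ldots,\pi_N$ be pairwise inequivalent irreducible representations of
$A$. For each $i$ let $y_i$ be a contraction on the Hilbert space of $\pi_i$ and $K_i$ a
finite dimensional subspace. Then there is a contraction $a\in A$ such that $\pi_i(a)$
agrees with $y_i$ on $K_i$ for all $i$. If the $y_i$ are self-adjoint, $a$ can be taken
self-adjoint.}
\smallskip

\noindent(The norm bound follows from the version without it. Enlarge $K_i$ and compress
$y_i$ so that $K_i$ reduces $y_i$, interpolate the real and imaginary parts, and replace
$a$ by $a\max(1,a^*a)^{-1/2}$.)

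By an {\em average in $\pi$}, where $\pi$ is an irreducible representation, we mean a
functional
$$\omega(x)=\frac1\ell\sum_{i=1}^\ell\inner{\pi(x)\alpha_i}{\beta_i}\qquad(x\in A),$$
where the $\alpha_i$ and $\beta_i$ are unit vectors. Note that $\|\omega\|\leq1$. The
first lemma is a variant of the excision of pure states \cite{AAP}; compare
\cite[Lemma 2.1]{M}.

\begin{lemma}\label{excise}
Let $\pi$ be irreducible, $\xi$ a unit vector, $f=\inner{\pi(\cdot)\xi}{\xi}$ and
$\omega$ an average in $\pi$. For every finite set $F\subseteq A$ and $\varepsilon>0$
there is a complete contraction $T\in\el{A}$ such that
$$f\circ T=\omega\qquad\mbox{and}\qquad\|T(x)\|\leq|\omega(x)|+\varepsilon\quad(x\in F).$$
\end{lemma}

\begin{proof}
By (K) there are contractions $p_i,q_i\in A$ such that $\pi(q_i)\xi=\alpha_i$ and
$\pi(p_i)\zeta=\inner{\zeta}{\beta_i}\xi$ for $\zeta\in\{\beta_i\}\cup\pi(F)\alpha_i$.
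As the contraction $\pi(p_i)$ maps $\beta_i$ to $\xi$, its adjoint maps $\xi$ to
$\beta_i$. Therefore $S(x)=\ell^{-1}\sum_ip_ixq_i$ satisfies $f\circ S=\omega$, and
$\pi(S(x))\xi=\omega(x)\xi$ for $x\in F$. In $M(A)$ put
$$z_x=S(x)-\omega(x)1,\qquad h=\sum_{x\in F}z_x^*z_x,\qquad
g=(1+\varepsilon^{-2}h)^{-1}.$$
Then $\pi(h)\xi=0$, so $\pi(g)\xi=\xi$. Moreover $\|g\|\leq1$ and
$\|z_xg\|^2\leq\|ghg\|\leq\varepsilon^2$ for $x\in F$. The map $T(x)=S(x)g$ has the
required properties.
\end{proof}

Let $(\pi_n,\xi_n)$ be a sequence of irreducible representations with unit vectors. We
call it {\em orthogonal} if, whenever $m\ne n$, either $\pi_m$ and $\pi_n$ are
inequivalent, or $\pi_m=\pi_n$ and $\xi_m\perp\xi_n$. We always write
$f_n=\inner{\pi_n(\cdot)\xi_n}{\xi_n}$. The next lemma is a pigeonhole argument of the
kind used in Rosenthal's lemma on measures \cite{R}. Much stronger results of this type
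are due to Pfitzner \cite{Pf}, but we shall not need them.

\begin{lemma}\label{separate}
Let $(\pi_n,\xi_n)$ be orthogonal and $0<\delta<1$. There exist indices $k_1<k_2<\cdots$
and positive elements $e_n\in A$ such that, for all $n$,
$$e_1^2+\cdots+e_n^2\leq1\qquad\mbox{and}\qquad f_{k_n}(e_n^2)>1-2\delta.$$
\end{lemma}

\begin{proof}
Let $f$ be a weak$^*$ cluster point of $(f_n)$ in the state space of $M(A)$. We proceed
by induction, keeping the remainder $r=1-\sum_{i<n}e_i^2$ positive and $f(r)>1-\delta$.
At the start $r=1$ and $k_0=0$.

Choose $N$ with $f(r)-1/N>1-\delta$, and then distinct indices $l_1,\ldots,l_N>k_{n-1}$
with $f_{l_j}(r)>1-\delta$. By (K) and orthogonality there is a self-adjoint $h\in A$
such that $\pi_{l_j}(h)\xi_{l_j}=(j/N)\xi_{l_j}$ for all $j$. Apply to $h$ continuous
functions with values in $[0,1]$ and disjoint supports, the $j$-th of which is $1$ at
$j/N$ and $0$ at $0$. This gives positive $u_j\in A$ with $\sum_ju_j^2\leq1$ and
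$\pi_{l_j}(u_j)\xi_{l_j}=\xi_{l_j}$. The sum of the $N$ positive elements
$r^{1/2}u_j^2r^{1/2}\in A$ is at most $r$, so $f(r^{1/2}u_j^2r^{1/2})\leq1/N$ for some
$j$. For this $j$ put
$$k_n=l_j,\qquad e_n=(r^{1/2}u_j^2r^{1/2})^{1/2}.$$
Then $r-e_n^2\geq0$ and $f(r-e_n^2)>1-\delta$. Finally, with $\pi=\pi_{k_n}$ and
$\xi=\xi_{k_n}$,
$$f_{k_n}(e_n^2)^{1/2}=\|\pi(u_jr^{1/2})\xi\|\geq|\inner{\pi(u_jr^{1/2})\xi}{\xi}|
=f_{k_n}(r^{1/2})\geq f_{k_n}(r)>1-\delta.\qedhere$$
\end{proof}

\begin{lemma}\label{interpolate}
Let $A$ be separable, $(\pi_n,\xi_n)$ orthogonal, and $\omega_n$ an average in $\pi_n$
for each $n$. Suppose that $\omega_n(x)\to0$ for all $x\in A$. Then for every
$\varepsilon>0$ there is a complete contraction $\phi\in\icb{A}$ such that
$\|f_n\circ\phi-\omega_n\|\leq\varepsilon$ for infinitely many $n$. In particular, if
$\icb{A}\subseteq\uel{A}$, there is $\psi\in\el{A}$ such that
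\begin{equation}\label{close}
\|f_n\circ\psi-\omega_n\|\leq\tfrac12\quad\mbox{for infinitely many }n.
\end{equation}
\end{lemma}

\begin{proof}
Let $(x_j)$ be dense in $A$. Lemma \ref{excise} gives complete contractions
$T_n\in\el{A}$ with $f_n\circ T_n=\omega_n$ and $\|T_n(x_j)\|\leq|\omega_n(x_j)|+1/n$ for
$j\leq n$. Hence $\|T_n(x)\|\to0$ for every $x\in A$. Take $k_n$ and $e_n$ from Lemma
\ref{separate}, with $\delta$ so small that $3\sqrt{2\delta}\leq\varepsilon$, and define
$$\phi(x)=\sum_{n=1}^\infty e_nT_{k_n}(x)e_n.$$
A finite sum $\sum_ne_ny_ne_n$ equals $R\,{\rm diag}(y_n)R^*$, where the row $R=(e_n)$ is
a contraction. Its norm is therefore at most $\max_n\|y_n\|$, and the same holds at all
matrix levels. So the series converges in norm for each $x$, and $\phi$ is a complete
contraction. Being a pointwise limit of elementary operators, $\phi$ preserves ideals.

Fix $n$, put $\gamma=1-f_{k_n}(e_n^2)<2\delta$, and let $\|x\|\leq1$. Since
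$(1-e_n)^2\leq1-e_n^2$, we have $\|\xi_{k_n}-\pi_{k_n}(e_n)\xi_{k_n}\|\leq\sqrt\gamma$.
Thus the value of $f_{k_n}$ on the $n$-th term of the series differs from
$f_{k_n}(T_{k_n}(x))=\omega_{k_n}(x)$ by at most $2\sqrt\gamma$. The other terms
contribute at most $\sum_{i\ne n}f_{k_n}(e_i^2)\leq\gamma$. Hence
$\|f_{k_n}\circ\phi-\omega_{k_n}\|\leq3\sqrt\gamma\leq\varepsilon$. For the last
assertion take $\varepsilon=1/4$ and $\|\psi-\phi\|\leq1/4$.
\end{proof}

\section{A reduction to homogeneous C$^*$-algebras}

\begin{lemma}\label{bounded}
If $A$ is separable and $\icb{A}\subseteq\uel{A}$, then the irreducible representations
of $A$ have bounded finite dimension.
\end{lemma}

\begin{proof}
Otherwise there is an orthogonal sequence $(\pi_n,\xi_n)$ with $\dim\pi_n\geq n^2+n$:
take either one infinite dimensional representation and an orthonormal sequence in it, or
representations of strictly increasing finite dimensions. Let $(x_j)$ be dense in $A$. In
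the space of $\pi_n$ choose orthonormal vectors $\alpha_1,\ldots,\alpha_n$, and then
orthonormal vectors $\beta_1,\ldots,\beta_n$ orthogonal to the $n^2$ vectors
$\pi_n(x_j)\alpha_i$ $(i,j\leq n)$. The average
$$\omega_n(x)=\frac1n\sum_{i=1}^n\inner{\pi_n(x)\alpha_i}{\beta_i}$$
vanishes at $x_1,\ldots,x_n$, so $\omega_n\to0$ pointwise. By Lemma \ref{interpolate}
some $\psi$ of the form (\ref{elem}) satisfies (\ref{close}).

Fix $n>2m$ for which the inequality in (\ref{close}) holds. Let $Q$ be the projection
onto the span of the $m$ vectors $\pi_n(b_k)\xi_n$, and let
$v=\sum_i\inner{\cdot}{\alpha_i}\beta_i$. By (K) there is a contraction $x\in A$ such
that $\pi_n(x)$ agrees with $v(1-Q)$ on these $m$ vectors and on the $\alpha_i$. Then
$f_n(\psi(x))=0$ by (\ref{test}), whereas
$$\omega_n(x)=\frac1n\sum_{i=1}^n\inner{(1-Q)\alpha_i}{\alpha_i}\geq1-\frac mn>\frac12.$$
This contradicts the choice of $n$.
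\end{proof}

The second application exploits an off-diagonal matrix entry that disappears in a limit,
as does the example $x\mapsto e_{12}xe_{12}$ in the introduction of \cite{M}.

\begin{lemma}\label{closed}
If $A$ is separable and $\icb{A}\subseteq\uel{A}$, then for every finite $d$ the set
$\hat A_d=\{[\pi]\in\hat A:\ \dim\pi=d\}$ is closed in $\hat A$.
\end{lemma}

\begin{proof}
Suppose not. Then there are irreducible representations $\pi_n:A\to\matd$ whose classes
converge to some $[\pi]\notin\hat A_d$. By separability we may pass to a subsequence
which converges pointwise to a $*$-homomorphism $\rho:A\to\matd$. Since
$\|\pi(x)\|\leq\lim\|\pi_n(x)\|=\|\rho(x)\|$, the representation $\pi$ factors through
the finite dimensional algebra $\rho(A)$. It is therefore equivalent to the restriction
of $\rho$ to an invariant subspace $K$, and $0\ne K\ne\bc^d$ because $\dim\pi\ne d$. No
class $[\sigma]$ occurs infinitely often among the $[\pi_n]$, for then
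$\|\rho(x)\|=\|\sigma(x)\|$ for all $x$, which would force $\rho(A)=\matd$. So we may
assume that the $\pi_n$ are pairwise inequivalent.

Choose unit vectors $\xi\in K$ and $\eta\perp K$, and $u\in A$ with $\rho(u)\xi=\xi$. For
every $b\in M(A)$ we have $bu\in A$, and hence
\begin{equation}\label{offdiag}
\inner{\pi_n(b)\xi}{\eta}=\inner{\pi_n(b)(\xi-\pi_n(u)\xi)}{\eta}
+\inner{\pi_n(bu)\xi}{\eta}\longrightarrow\inner{\rho(bu)\xi}{\eta}=0.
\end{equation}
Taking $b=x^*$, we see that the functionals $\omega_n(x)=\inner{\pi_n(x)\eta}{\xi}$ tend
to $0$ pointwise on $A$. Lemma \ref{interpolate}, applied with $\xi_n=\xi$, gives $\psi$
of the form (\ref{elem}) satisfying (\ref{close}). Now choose contractions $y_n\in A$
with $\pi_n(y_n)=\inner{\cdot}{\eta}\xi$. Then $\omega_n(y_n)=1$, while by (\ref{test})
and (\ref{offdiag})
$$f_n(\psi(y_n))=\sum_{k=1}^m\inner{\pi_n(b_k)\xi}{\eta}\,f_n(a_k)\longrightarrow0.$$
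This contradicts (\ref{close}).
\end{proof}

We can now finish the proof of Theorem \ref{main}. If $A$ is separable and
$\icb{A}\subseteq\uel{A}$, then by Lemmas \ref{bounded} and \ref{closed} the nonempty
sets $\hat A_d$ form a finite partition of $\hat A$ into closed sets, which are therefore
also open. The corresponding ideals are homogeneous, and $A$ is their direct sum. It was
shown in Section 1 that each of them is of finite type, and that conversely
$\ib{A}=\icb{A}=\el{A}$ for every separable algebra of this form. \qed

\medskip
Separability is what makes the maps $T_n$ of Lemma \ref{interpolate} tend to zero on all
of $A$. The argument therefore does not answer the question, raised in \cite{M}, whether
the theorem extends to nonseparable algebras.

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, {\em Excising states of
C$^*$-algebras}, Canad. J. Math. {\bf 38} (1986), 1239--1260.

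\bibitem{Dix} J. Dixmier, {\em C$^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{Fe} J. M. G. Fell, {\em The structure of algebras of operator fields}, Acta
Math. {\bf 106} (1961), 233--280.

\bibitem{G1} I. Gogi\'c, {\em Elementary operators and subhomogeneous C$^*$-algebras},
Proc. Edinb. Math. Soc. {\bf 54} (2011), 99--111.

\bibitem{G2} I. Gogi\'c, {\em Elementary operators and subhomogeneous C$^*$-algebras II},
Banach J. Math. Anal. {\bf 5} (2011), 181--192.

\bibitem{GT} I. Gogi\'c and R. M. Timoney, {\em The closure of two-sided multiplications
on C$^*$-algebras and phantom line bundles}, arXiv:1601.06848.

\bibitem{M1} B. Magajna, {\em A transitivity theorem for algebras of elementary
operators}, Proc. Amer. Math. Soc. {\bf 118} (1993), 119--127.

\bibitem{M} B. Magajna, {\em Uniform approximation by elementary operators}, Proc. Edinb.
Math. Soc. {\bf 52} (2009), 731--749; arXiv:0902.0285.

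\bibitem{Pe} G. K. Pedersen, {\em C$^*$-algebras and their automorphism groups}, Academic
Press, London, 1979.

\bibitem{Pf} H. Pfitzner, {\em Weak compactness in the dual of a C$^*$-algebra is
determined commutatively}, Math. Ann. {\bf 298} (1994), 349--371.

\bibitem{Ph} N. C. Phillips, {\em Recursive subhomogeneous algebras}, Trans. Amer. Math.
Soc. {\bf 359} (2007), 4595--4623.

\bibitem{R} H. P. Rosenthal, {\em On relatively disjoint families of measures, with some
applications to Banach space theory}, Studia Math. {\bf 37} (1970), 13--36.

\bibitem{TT} J. Tomiyama and M. Takesaki, {\em Applications of fibre bundles to the
certain class of C$^*$-algebras}, T\^ohoku Math. J. {\bf 13} (1961), 498--522.

\end{thebibliography}

\end{document}
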